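\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{{\bf Example}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Representing 3-Manifold Groups in a Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fundamental group of a 3-manifold glued from hyperbolic and Seifert pieces embeds in $GL(n,\C)$, for an absolute constant $n$, once the gluing maps are sufficiently twisted. The twisting required along a torus depends only on the two adjacent pieces. For hyperbolic pieces glued along tori, the group embeds in $GL(13,\R)$.
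\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
A solution of Thurston equation in a commutative ring gives a two dimensional projective representation of the fundamental group over that ring. This led Luo \cite{Lu} to conjecture that each non-identity element of a compact 3-manifold group survives in $PSL(2,R)$ for some finite commutative ring $R$. Thurston had asked earlier whether these groups embed in $GL(4,\R)$ \cite[Problem 3.33]{Ki}. Both statements fail for certain graph manifolds; see \cite{FGT}, \cite{Gi} and \cite{Bu}. What is left of them is the following question from \cite{Bu} and \cite{FGT}. Is there one integer $n$ so that all compact 3-manifold groups embed in $GL(n,\C)$, or at least have their elements detected by the finite groups $GL(n,R)$? We answer both forms of the question affirmatively for manifolds whose geometric pieces are glued in a sufficiently twisted way.

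A {\it piece} is a compact oriented 3-manifold $N$, bounded by a non-empty union of tori, which is either hyperbolic of finite volume or Seifert fibered over an orbifold of negative Euler characteristic. A {\it gluing} is a connected manifold $M$ obtained from finitely many pieces by orientation reversing identifications of some of the boundary tori. A torus may be glued to another torus, or to itself by a free involution. By geometrization, a compact orientable irreducible 3-manifold with empty or toral boundary is a gluing unless it is Seifert fibered, a Sol manifold, or closed hyperbolic \cite[Chapter 1]{AFW}.

Each boundary torus $T$ of a piece carries a homomorphism $\omega:\pi_1(T)\to\C$, defined up to a scalar of modulus one. If the piece is hyperbolic, $\omega$ records the translations of the cusp, scaled to have area one. If the piece is Seifert fibered, $\omega$ is the surjection onto $\Z$ which kills the fiber. A glued torus receives two such homomorphisms $\omega$ and $\omega'$ from its two sides. Its {\it twist} is
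$$\Delta(T)=|\omega\wedge\omega'|=|\omega(\gamma_1)\omega'(\gamma_2)-\omega(\gamma_2)\omega'(\gamma_1)|,$$
where $\gamma_1,\gamma_2$ is a basis of $\pi_1(T)$. Between two Seifert pieces this is the intersection number of the fibers. Between a Seifert piece and a hyperbolic piece it is the normalized length of the fiber in the cusp. Between two hyperbolic pieces it is large exactly when the two cusp shapes are far apart.

\begin{thm}\label{main}
There is an absolute constant $n$, and for each piece $N$ a number $D(N)$, with the following property. Suppose $M$ is a gluing so that $\Delta(T)\geq D(N)$ whenever $T$ is a glued boundary torus of a piece $N$ of $M$. Then $\pi_1(M)$ embeds in $GL(n,\C)$.
\end{thm}

There is no restriction on the number of pieces or on the graph along which they are glued. The proof gives $n=246784$, which we have not tried to lower. For hyperbolic pieces the dimension is small and the representation is real.

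\begin{thm}\label{hyp}
Suppose, in addition, that all pieces of $M$ are hyperbolic and that no torus is glued to itself. Then $\pi_1(M)$ embeds in $GL(13,\R)$.
\end{thm}

For instance, given two one-cusped hyperbolic manifolds, all but finitely many of the closed manifolds obtained by gluing one to the other have fundamental group in $GL(13,\R)$. We also obtain Luo's conjecture for the manifolds of theorem \ref{main}, with $2$ replaced by an absolute constant. Example \ref{two} shows that $2$ itself does not suffice for them.

\begin{cor}\label{res}
If $M$ is as in theorem \ref{main} and $\gamma\in\pi_1(M)-\{1\}$, then some homomorphism from $\pi_1(M)$ to $PSL(n+2,R)$, with $R$ a finite field, does not kill $\gamma$.
\end{cor}

All compact 3-manifold groups are now known to be linear. For non-positively curved manifolds this comes from virtual specialness \cite{Ag}, \cite{Li}, \cite{PW}. The remaining graph manifolds were settled recently by Wise \cite{Wi} and by Wu and Ye \cite{WY}, who obtain dimensions $5$ and $73$ for a finite cover. These proofs induce a representation from a finite cover whose degree is not bounded, so they do not bound the dimension. Ballas, Danciger and Lee \cite{BDL} obtained four dimensional representations for doubles, and some other special gluings, of hyperbolic pieces satisfying a rigidity hypothesis. Our proof uses at most a double cover and assumes nothing about the pieces.

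The difficulty is that the holonomy of a hyperbolic piece remembers the shapes of its cusps, and the shapes on the two sides of a torus are different. As in \cite{Wi}, we let each piece carry a second summand which imitates its neighbors on the boundary, and we finish with Shalen's leading coefficient method \cite{Sh}. In \cite{Wi} the second summand comes from the handles of a finite cover of the base surface. A hyperbolic piece has nothing of this kind. Instead, we first find an auxiliary representation of $\pi_1(M)$ in $PSL(2,\C)$ which is close to the holonomy on every piece and is not parabolic on the tori. It need not be faithful. Its first order deformations on a single piece produce unipotent blocks of prescribed shape. These blocks come with unwanted eigenvalues, but the eigenvalues agree on the two sides of each torus because the auxiliary representation is defined on all of $M$.

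We do not settle the question of \cite{Bu} and \cite{FGT} in full. The hypothesis on the twist is needed to find the auxiliary representation, and we do not know if it can be removed. As in Thurston's Dehn surgery theorem, the number $D(N)$ comes from the size of a deformation space and is not made explicit.

\subsection{Organization of the paper}
In \S2, we recall the deformation spaces of the pieces and prove a criterion for faithfulness. The auxiliary representation is found in \S3. In \S4, we construct the unipotent blocks. Theorems \ref{main} and \ref{hyp} and corollary \ref{res} are proved in \S5. Some examples are given in \S6.

\section{Preliminaries on Representations and Dehn Surgery}

In \S\S2--4, all Seifert pieces have orientable base, so that the regular fiber $z$ is central. We write $T$ both for a torus and for its fundamental group, and we put $H^1(T)=\Hom(T,\C)$. The boundary tori of a piece $N$ are $T_1,\dots,T_b$, and their homomorphisms are $\omega_1,\dots,\omega_b$.

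\subsection{Representations of the boundary}
For a non-zero $\ell\in H^1(T)$, let $J_\ell$ be the representation
$$\gamma\mapsto\begin{pmatrix}1&\ell(\gamma)\\0&1\end{pmatrix}.$$
Up to isomorphism, it depends only on the line $\C\ell$. Let $\g=sl(2,\C)$ and $h=\operatorname{diag}(1/2,-1/2)$. For $\mu\in H^1(T)$, define $d_\mu:T\to PSL(2,\C)$ by $d_\mu(\gamma)=\pm\exp(\mu(\gamma)h)$. Note that $d_\mu=d_{\mu'}$ if $\mu-\mu'\in2\pi i\,H^1(T;\Z)$.

A representation $\rho$ into $PSL(2,\C)$ gives linear representations
$$P(\rho)=\rho\otimes\bar\rho,\qquad W(\rho)=\operatorname{Sym}^{10}\rho$$
of dimensions $4$ and $11$. The first has the same kernel as $\rho$. It is the complexification of the action on Hermitian $2\times2$ matrices, and it preserves a non-degenerate quadratic form.

\begin{defn}
A family of representations $X_i$ of the groups $T_i$ {\it extends over $N$} if there is a representation of $\pi_1(N)$ whose restriction to $T_i$ is isomorphic to $X_i$ for every $i$.
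\end{defn}

Direct sums and tensor products of such families again extend. If $\sigma$ is a representation of a group on $S$ and $f$ is a 1-cocycle with values in $\End(S)$, then
\begin{equation}\label{ext}
g\mapsto\begin{pmatrix}\sigma(g)&f(g)\sigma(g)\\0&\sigma(g)\end{pmatrix}
\end{equation}
is a representation. Its isomorphism class depends only on the cohomology class of $f$.

\subsection{Deformations of a piece}
If $N$ is hyperbolic, let $\rho_0:\pi_1(N)\to PSL(2,\C)$ be its holonomy. If $N$ is Seifert fibered, let $O$ be the base orbifold and $\Gamma=\pi_1(O)=\pi_1(N)/\langle z\rangle$. Let $c_i\in\Gamma$ be the boundary loop with $\omega_i(c_i)=1$, and let $\rho_0$ be the holonomy of a complete finite area hyperbolic structure on the interior of $O$. In both cases we put $F_N=P(\rho_0)$. Then
\begin{equation}\label{F}
F_N|_{T_i}\cong J_{\omega_i}\otimes J_{\bar\omega_i}.
\end{equation}

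\begin{lem}\label{onto}
If $X$ is a finite dimensional complex representation of $\Gamma$ so that $X^*$ has no non-zero invariant vector, then the restriction map $H^1(\Gamma;X)\to\bigoplus_iH^1(\langle c_i\rangle;X)$ is onto.
\end{lem}

Indeed, the cokernel embeds in $H^2(O,\partial O;X)$, which is dual to $H^0(O;X^*)=0$. Poincar\'e duality for $O$ follows by taking invariants in a finite regular cover which is a surface.

\begin{prop}\label{family}
There are representations $\rho_u:\pi_1(N)\to PSL(2,\C)$ and elements $\nu_i(u)\in H^1(T_i)$, holomorphic in $u$ near $0\in\C^b$, so that

(1) $\rho_0$ is as above and $\nu_i(0)=\omega_i$;

(2) if $u_i\neq0$, then $\rho_u|_{T_i}$ is conjugate to $d_{\mu_i(u)}$, where $\mu_i(u)=u_i\nu_i(u)$;

(3) if $N$ is Seifert fibered, then $\rho_u$ factors through $\Gamma$ and $\nu_i(u)=\omega_i$.
\end{prop}

\begin{proof}
For hyperbolic $N$ this is Thurston's description of the Dehn surgery space \cite[Chapter 5]{Th}, \cite[\S4]{NZ}. In the notation of \cite{NZ}, the complex lengths of a basis of $T_i$ are $u_i$ and $u_i\tau_i(u)$, where $\tau_i$ is holomorphic and $\tau_i(0)$ is the cusp shape. We have only rescaled $u_i$ by a constant.

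Suppose $N$ is Seifert fibered. Since $\Gamma$ is a free product of cyclic groups, $\Hom(\Gamma,PSL(2,\C))$ is smooth at $\rho_0$ with tangent space $Z^1(\Gamma;\g)$. The differential of $\tr^2$ at the parabolic element $\rho_0(c_i)$ is a non-zero functional on $H^1(\langle c_i\rangle;\g)$. By lemma \ref{onto}, the map $\rho\mapsto(\tr^2\rho(c_i))_i$ is a submersion at $\rho_0$. Use a local section to define $\rho_u$ with $\tr^2\rho_u(c_i)=4\cosh^2(u_i/2)$.
\end{proof}

We fix a number $0<\epsilon(N)<1$, depending only on $N$, so that the following hold on the polydisc $|u_i|\leq\epsilon(N)$.

(a) Proposition \ref{family} applies, and $d_{\mu_i(u)}\neq d_{-\mu_i(u)}$ when $u_i\neq0$.

(b) We have $\nu_i(u)=\omega_i+r\omega_i+r'\bar\omega_i$ with $|r|+|r'|\leq1/10$.

(c) If $N$ is Seifert fibered, $W(\rho_u)$ has no non-zero invariant vector, and $\rho_u$ preserves the orders of the cone point generators.

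(d) If $N$ is hyperbolic, the conclusion of lemma \ref{conic} below holds.

\noindent We call $u$ {\it admissible} if $0<|u_i|\leq\epsilon(N)$ for all $i$, and we put
$$D(N)=400/\epsilon(N)^2.$$

For $w\in\C^b$, the derivative $\Xi_w(g)=(\partial_w\rho_u(g))\rho_u(g)^{-1}$ is a cocycle with values in $\g$. Let
$$\xi_i(w)=\partial_w\mu_i(u)\in H^1(T_i).$$
This is linear in $w$, continuous in $u$, and equal to $w_i\omega_i$ at $u=0$. Near an admissible $u$, the conjugating element in proposition \ref{family}(2) can be chosen holomorphically. Hence, after conjugating $\rho_u|_{T_i}$ to $d_{\mu_i(u)}$,
\begin{equation}\label{Xi}
\Xi_w|_{T_i}\text{ is cohomologous to }\xi_i(w)h.
\end{equation}

We remark that for a geometric ideal triangulation of $N$, which exists by \cite{Ge}, the $\rho_u$ come from solutions of Thurston equation in $\C$, and the $\Xi_w$ come from solutions in the ring $\C[t]/(t^2)$. This description is not needed below.

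\subsection{A criterion for faithfulness}
The next lemma is Shalen's method \cite{Sh}, with the rank one shears of \cite{Wi}; see also \cite{DT}. Over $\R$, we read $F_N$ as the space of Hermitian matrices.

\begin{lem}\label{bend}
Let $M$ be a closed gluing with no torus glued to itself, and let $k=\R$ or $\C$. Suppose each piece $N$ has a faithful representation $V_N$ over $k$ which contains $F_N$ as a direct summand. Suppose also that the two representations of each glued torus are isomorphic. Then $\pi_1(M)$ embeds in $GL(V_N)$.
\end{lem}

\begin{proof}
Write $\pi_1(M)$ as the fundamental group of a graph of groups. For an oriented edge $e$, let $\bar e$ be its reverse, $N_e$ its initial piece, $T_e\subset\pi_1(N_e)$ its torus group and $V_e=V_{N_e}$. Choose isomorphisms $C_e:V_{\bar e}\to V_e$ of representations of the torus group so that $C_{\bar e}=C_e^{-1}$.

Let $p_e\in\C^2$ span the line fixed by $\rho_0(T_e)$, and let $x_e=p_e\otimes\bar p_e\in F_{N_e}$. Let $\phi_e$ be the linear functional on $V_e$ which vanishes on an invariant complement of $F_{N_e}$ and satisfies $\phi_e(p\otimes\bar p)=|\det(p_e,p)|^2$. Both $x_e$ and $\phi_e$ are $T_e$-invariant. By \eqref{F}, $x_e$ lies in the image of $(\gamma-1)^2$ for some $\gamma\in T_e$. So every $T_e$-invariant functional kills $x_e$.

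Distinct cusps of a piece have inequivalent fixed points, and $T_e$ is the full stabilizer of its fixed point. Hence, if $N_d=N_e$ and $g\in\pi_1(N_e)$, then
\begin{equation}\label{pair}
\phi_e(gx_d)\neq0\quad\text{unless $d=e$ and $g\in T_e$.}
\end{equation}

Take parameters $s_e,t_e\in k$, one pair for each oriented edge, and put
$$X_e=s_ex_e+s_{\bar e}C_ex_{\bar e},\qquad \Phi_e=t_e\phi_e+t_{\bar e}\phi_{\bar e}C_{\bar e}.$$
These are $T_e$-invariant, and $C_eX_{\bar e}=X_e$, $\Phi_eC_e=\Phi_{\bar e}$, $\Phi_e(X_e)=0$. The coefficient of $t_es_d$ in $\Phi_e(gX_d)$ is $\phi_e(gx_d)$. Choosing the parameters outside countably many hypersurfaces, we may assume that \eqref{pair} holds for the $\Phi_e$ and $X_d$. In particular, these are non-zero.

Choose signs $\delta_e=-\delta_{\bar e}$, and for $\tau\in k$ put
$$B_e=(1+\delta_e\tau X_e\Phi_e)C_e=C_e+\delta_e\tau X_e\Phi_{\bar e}.$$
Then $B_e$ intertwines the two actions of the torus group, and $B_{\bar e}=B_e^{-1}$. So the $V_N$ and the $B_e$ define a representation of $\pi_1(M)$.

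Write a non-identity element as a reduced word $g_0e_1g_1\cdots e_rg_r$ \cite[\S I.5]{Se}. If $r=0$, it acts non-trivially because $V_N$ is faithful. If $r>0$, its image is a polynomial in $\tau$, in which the coefficient of $\tau^r$ is
$$\pm\Big(\prod_{j=1}^{r-1}\Phi_{\bar e_j}(g_jX_{e_{j+1}})\Big)\,g_0X_{e_1}\Phi_{\bar e_r}g_r.$$
This is non-zero since the word is reduced. Thus the representation is faithful for all but countably many $\tau$.
\end{proof}

\section{An auxiliary representation}

The following is a two-sided form of the Dehn surgery argument. Near the complete structures, the complex lengths from the two sides of a torus lie near two different lines. They can still agree modulo $2\pi i$, and a large twist makes this happen close to the origin.

\begin{prop}\label{match}
Let $M$ be a closed gluing as in theorem \ref{main}, with no torus glued to itself. Then one can choose an admissible $u$ for every piece so that, on each glued torus, the representations $\rho_u$ from the two sides are conjugate.
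\end{prop}

\begin{proof}
Fix a glued torus $T$. Put $\Delta=|\omega\wedge\omega'|>400$ and $\Delta^*=|\bar\omega\wedge\omega'|$. Write $\omega=\eta_1+i\eta_2$ and $\omega'=\eta_3+i\eta_4$ with $\eta_j$ real, and let $\eta_{jk}=\eta_j\wedge\eta_k$. Then $\eta_{12},\eta_{34}\in\{0,\pm1\}$. Expanding, and using the Pl\"ucker relation for the first identity, we find
\begin{equation}\label{plucker}
|\Delta^2-\Delta^{*2}|=4|\eta_{12}\eta_{34}|\leq4,\qquad \Delta^2+\Delta^{*2}=2(\eta_{13}^2+\eta_{14}^2+\eta_{23}^2+\eta_{24}^2).
\end{equation}
The quadratic form $\alpha\mapsto|\alpha\wedge\omega|^2+|\alpha\wedge\omega'|^2$ on $H^1(T;\Z)$ has determinant $\sum_{j<k}\eta_{jk}^2$. This is positive and at most $\Delta^2+4\leq2\Delta^2$. A positive definite binary form takes a value at most $(2/\sqrt3)\sqrt{\det}$ on some non-zero lattice vector. So there is a non-zero $\alpha\in H^1(T;\Z)$ with
$$|\alpha\wedge\omega|\leq\sqrt{2\Delta},\qquad|\alpha\wedge\omega'|\leq\sqrt{2\Delta}.$$

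Neither number is zero. Indeed, $\alpha\wedge\omega=0$ is impossible if $\omega$ comes from a hyperbolic piece. If $\omega$ comes from a Seifert piece, it would make $\alpha$ an integer multiple of $\omega$, and then $|\alpha\wedge\omega'|\geq\Delta>\sqrt{2\Delta}$. The same argument applies to $\omega'$.

Let $u_T$ and $u_T'$ be the two coordinates belonging to the two sides of $T$, and let $\nu$ and $\nu'$ be the corresponding functions in proposition \ref{family}. It suffices to solve, with $u_T$ and $u_T'$ non-zero, the equations
$$u_T\nu-u'_T\nu'=2\pi i\,\alpha$$
for all $T$ at once. If $\nu\wedge\nu'\neq0$, this equation is equivalent to
\begin{equation}\label{fix}
u_T=2\pi i\,\frac{\alpha\wedge\nu'}{\nu\wedge\nu'},\qquad u_T'=2\pi i\,\frac{\alpha\wedge\nu}{\nu\wedge\nu'}.
\end{equation}

Let $\mathcal B$ be the product, over all pieces, of the closed polydiscs of radius $\epsilon(N)$. On $\mathcal B$, condition (b) and \eqref{plucker} give
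$$|\nu\wedge\nu'-\omega\wedge\omega'|\leq0.21\max(\Delta,\Delta^*)\leq\Delta/2.$$
Since $\alpha$ is real, $|\alpha\wedge\nu|$ lies between $0.9$ and $1.1$ times $|\alpha\wedge\omega|$, and similarly for $\nu'$. Hence the right-hand sides of \eqref{fix} are continuous and non-zero on $\mathcal B$. Their moduli are at most
$$2\pi\cdot1.1\sqrt{2\Delta}\cdot\frac2\Delta<\frac{20}{\sqrt\Delta},$$
which is at most $\epsilon(N)$ for both pieces $N$ adjacent to $T$. So they define a continuous map from $\mathcal B$ to itself. Brouwer's theorem gives a fixed point, and no coordinate of it vanishes.
\end{proof}

\section{Unipotent blocks of prescribed shape}

In this section we work with one piece $N$. When an admissible $u$ has been fixed, we write $P=P(\rho_u)$ and $W=W(\rho_u)$, and we use the same letters for their restrictions to the boundary tori.

\subsection{Hyperbolic pieces}
The kernel of $H_1(\partial N;\R)\to H_1(N;\R)$ is isotropic for the intersection form, so it contains no $H_1(T_i;\R)$. Therefore we can fix a homomorphism $\theta:\pi_1(N)\to\R$ whose restriction $\theta_i$ to each $T_i$ is non-zero. Write
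$$\theta_i=\kappa_i\omega_i+\bar\kappa_i\bar\omega_i,\qquad\kappa_i\neq0.$$
For $v\in\C^b$, put $\xi_i^*(v)=\overline{\xi_i(\bar v)}$. This is linear in $v$. We regard products of two elements of $H^1(T_i)$ as quadratic forms on $T_i\otimes\C$.

\begin{lem}\label{conic}
The following holds for all sufficiently small $u$. Given quadratic forms
$$q_i=a_i\omega_i^2+\omega_i\bar\omega_i+a_i'\bar\omega_i^2,\qquad|a_i|,|a_i'|\leq1,$$
there are $w,v\in\C^b$ and non-zero numbers $\lambda_i$ so that
\begin{equation}\label{squares}
\xi_i(w)^2+\xi_i^*(v)^2+\theta_i^2=\lambda_iq_i\quad\text{for all }i.
\end{equation}
If $a_i'=\bar a_i$ for all $i$, we may take $v=\bar w$.
\end{lem}

\begin{proof}
Write the left-hand side of \eqref{squares} as $\beta_i\omega_i^2+\lambda_i\omega_i\bar\omega_i+\beta'_i\bar\omega_i^2$. We need a zero of the map
$$\Psi(w,v)=(\beta_i-a_i\lambda_i,\ \beta_i'-a_i'\lambda_i)_i$$
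at which no $\lambda_i$ vanishes.

At $u=0$ we have $\beta_i=w_i^2+\kappa_i^2$, $\beta'_i=v_i^2+\bar\kappa_i^2$ and $\lambda_i=2|\kappa_i|^2$. So $\Psi=(w_i^2-s_i,v_i^2-s_i')_i$, where $s_i$ and $s_i'$ are constants of modulus at most $3|\kappa_i|^2$. Consider the polydisc $|w_i|,|v_i|\leq2|\kappa_i|$. At each point of its boundary, some coordinate of $\Psi$ has modulus at least $\min_i|\kappa_i|^2$. The degree of $\Psi$ over $0$ is $2^{2b}$.

As $u\to0$, the map $\Psi$ and the functions $\lambda_i$ converge to these values, uniformly on the polydisc and uniformly in $a_i,a_i'$. So for small $u$ the degree is unchanged and the $\lambda_i$ do not vanish on the polydisc. This gives the required zero.

If $a_i'=\bar a_i$, put $v=\bar w$. Then $\beta_i'=\bar\beta_i$ and $\lambda_i$ is real, so only the equations $\beta_i=a_i\lambda_i$ remain. The same argument applies to them, with degree $2^b$.
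\end{proof}

Note that if $\ell=r\omega_i+r'\bar\omega_i$ is non-zero, then
\begin{equation}\label{norm}
\ell\bar\ell=r\bar r'\,\omega_i^2+(|r|^2+|r'|^2)\,\omega_i\bar\omega_i+\bar rr'\,\bar\omega_i^2.
\end{equation}
This is a multiple of a form $q_i$ as in the lemma, with $a_i'=\bar a_i$ and $|a_i|\leq1/2$.

\begin{prop}\label{hypblock}
Suppose $N$ is hyperbolic, $u$ is admissible, and non-zero elements $\ell_i\in H^1(T_i)$ are given. Then, for all $(m_i)$ in a non-empty Zariski open subset of $\prod_iH^1(T_i)$, the family $(J_{\ell_i}\oplus J_{m_i})\otimes P$ extends over $N$.
\end{prop}

\begin{proof}
Consider the set of all $(m_i)$ for which there are $w,v$ and non-zero $\lambda_i$ with
$$\xi_i(w)^2+\xi_i^*(v)^2+\theta_i^2=\lambda_i\ell_im_i\quad\text{for all }i.$$
It is constructible by Chevalley's theorem. By lemma \ref{conic} and \eqref{norm}, it contains a Euclidean neighborhood of $(\bar\ell_i)$. So it contains a non-empty Zariski open set. We shrink this set so that $\ell_i\wedge m_i\neq0$ for all $i$, and take $(m_i)$ in it.

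Let $\pi_1(N)$ act on $S=P\otimes\C^2=\C^2\otimes\bar\C^2\otimes\C^2$, trivially on the last factor. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, so that
$$\det(t_1\sigma_1+t_2\sigma_2+t_3\sigma_3)=-(t_1^2+t_2^2+t_3^2).$$
Then
$$f=2\,\Xi_w\otimes1\otimes\sigma_1+2\,(1\otimes\overline{\Xi_{\bar v}}\otimes\sigma_2)+\theta\,(1\otimes1\otimes\sigma_3)$$
is a cocycle with values in $\End(S)$. Form the representation \eqref{ext}.

On $T_i$, the representation $P$ is a sum of four characters $\chi$, indexed by the eigenvalues $(\pm1,\pm1)$ of $2h$ on its two factors. By \eqref{Xi}, the cocycle $f|_{T_i}$ is cohomologous to one which preserves each summand $\chi\otimes\C^2$ and acts on it by
$$L=\pm\xi_i(w)\sigma_1\pm\xi_i^*(v)\sigma_2+\theta_i\sigma_3.$$
For all four choices of signs, $\det L=-\lambda_i\ell_im_i$.

Write $L=\ell_iL_1+m_iL_2$ with constant matrices $L_1$ and $L_2$. Both are singular, and $L_1+L_2$ is invertible. So they have rank one, with distinct kernels and distinct images. In suitable bases of the source and the target, $L=\operatorname{diag}(\ell_i,m_i)$. Hence the summand belonging to $\chi$ is isomorphic to $\chi\otimes(J_{\ell_i}\oplus J_{m_i})$. Summing over the four characters gives the result.
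\end{proof}

\subsection{Seifert pieces}
Part (2) below is a twisted version of the Heisenberg summand of \cite{Wi}. The coefficients $W$ take the place of the handles, which the base orbifold may lack.

\begin{prop}\label{seifblock}
Suppose $N$ is Seifert fibered and $u$ is admissible. Then

(1) the family $J_{\omega_i}\otimes P$ extends over $N$;

(2) if $\ell_i\in H^1(T_i)$ and $\ell_i(z)\neq0$ for all $i$, the family $J_{\ell_i}\oplus W$ extends over $N$.
\end{prop}

\begin{proof}
To see (1), apply \eqref{ext} to $P$ and the cocycle $2\,\Xi_w\otimes1$, where $w=(1,\dots,1)$. By \eqref{Xi}, this cocycle acts on each of the four characters of $P|_{T_i}$ by $\pm\omega_i$.

To see (2), we first show that the restriction map $H^1(\Gamma;W)\to\bigoplus_iH^1(\langle c_i\rangle;W)$ is not injective. Since $0<|u_i|<1$, the element $c_i$ fixes exactly one line in $W$. So the target has dimension $b$.

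Let $O$ have genus $g$ and cone points of orders $p_j$, and put $s=2g+b-2$. The generator of the $j$-th cone point has a fixed space of dimension $1+2\lfloor5/p_j\rfloor$ in $W$. Its codimension $k_j$ is $6$ if $p_j=2$, and is at least $8$ otherwise. The group $\Gamma$ is the free product of a free group of rank $s+1$ and the cyclic groups of orders $p_j$. Since $W$ has no invariant vectors,
$$\dim H^1(\Gamma;W)-b=11s-b+\sum_jk_j.$$
We check that this is positive, using $\chi(O)<0$. If $s\geq1$, it is at least $10s-2$. If $s=0$, then $b=2$ and there is a cone point, so it is at least $4$. If $s=-1$, then $b=1$, and there are either at least three cone points, or two which are not both of order two. In this case it is at least $2$.

A non-zero class in the kernel gives a non-split extension of $\Gamma$-modules
$$0\to W\to E\stackrel{\pi}{\to}\C\to0$$
which splits over every $\langle c_i\rangle$. The module $E$ has no non-zero invariant vector. So, given any numbers $\beta_i$, lemma \ref{onto} provides a class in $H^1(\Gamma;E^*)$ whose restriction to $\langle c_i\rangle$ is represented by $c_i\mapsto\beta_i\pi$. This class defines an extension
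$$0\to\C\to H\to E\to0.$$
Let $\zeta$ be the composition $H\to E\to\C\to H$. It commutes with $\Gamma$, and $\zeta^2=0$. Over $\langle c_i\rangle$ we have $H=W\oplus\C^2$, where $\zeta$ vanishes on $W$ and $c_i$ acts on $\C^2$ by $1+\beta_i\zeta$.

Since $H^2(\Gamma;\C)=0$, there is a homomorphism $\psi:\pi_1(N)\to\C$ with $\psi(z)=1$. Let $\gamma\in\pi_1(N)$ act on $H$ by its image in $\Gamma$ followed by $1+\psi(\gamma)\zeta$. The restriction of this representation to $T_i$ is $W\oplus J_{\psi+\beta_i\omega_i}$. Finally, $\ell_i/\ell_i(z)=\psi|_{T_i}+\beta_i\omega_i$ for a suitable choice of $\beta_i$.
\end{proof}

\section{A proof of theorems \ref{main} and \ref{hyp}}

We may assume that $M$ is closed. Indeed, attach a figure-eight knot exterior to each unglued torus, with a large enough twist. The hypotheses are preserved, and $\pi_1(M)$ injects into the new fundamental group.

\subsection{A proof of theorem \ref{hyp}}
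Choose the parameters $u$ by proposition \ref{match}. Fix a piece $N$, and let $\omega_i'\in H^1(T_i)$ be the homomorphism coming from the other side of $T_i$. By lemma \ref{conic} and \eqref{norm}, there are $w$ and non-zero $\lambda_i$ so that
\begin{equation}\label{realsq}
\xi_i(w)^2+\overline{\xi_i(w)}^{\,2}+\theta_i^2=\lambda_i\omega_i'\bar\omega_i'\quad\text{for all }i.
\end{equation}

Let $E=\g\oplus\R$, a real vector space of dimension $7$ on which $\pi_1(N)$ acts by $\operatorname{Ad}\rho_u\oplus1$. It has the invariant non-degenerate quadratic form
$$Q(X,t)=4\operatorname{Re}\tr(X^2)+t^2,$$
with associated bilinear form $\langle\,,\rangle$. For $y\in E$, define an operator $\mathcal N_y$ on $U=\R\oplus E\oplus\R$ by
$$\mathcal N_y(s,x,s')=(0,sy,\langle y,x\rangle).$$
These operators commute, and they depend linearly and equivariantly on $y$. The map $f=(\Xi_w,\theta)$ is a cocycle with values in $E$. So we obtain a representation of $\pi_1(N)$ on $U$, in which $g$ acts by its action on $E$ followed by $\exp\mathcal N_{f(g)}$. Cohomologous cocycles give conjugate representations.

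To compute $U|_{T_i}$, we use \eqref{Xi} to replace $f$ by $f_i=(\xi_i(w)h,\theta_i)$. This homomorphism takes values in the part of $E$ fixed by $T_i$. By \eqref{realsq}, $Q(f_i)=\lambda_i\omega_i'\bar\omega_i'$. So the image of $f_i$ spans a non-degenerate plane $\Pi$, and
$$U|_{T_i}=(\R\oplus\Pi\oplus\R)\oplus\Pi^\perp.$$
After complexifying, write $f_i=\omega_i'y_1+\bar\omega_i'y_2$. Then $Q(y_1)=Q(y_2)=0$ and $\langle y_1,y_2\rangle\neq0$. Hence $\mathcal N_{y_1}^2=\mathcal N_{y_2}^2=0$ and $\mathcal N_{y_1}\mathcal N_{y_2}\neq0$. It follows that the first summand is $J_{\omega_i'}\otimes J_{\bar\omega_i'}$. The second summand is the sum of the five characters $1$, $e^{\pm\mu_i}$, $e^{\pm\bar\mu_i}$.

Now let $V_N=F_N\oplus U$. This is a faithful real representation of dimension $13$. By \eqref{F}, the complexification of its restriction to $T_i$ is
$$(J_{\omega_i}\otimes J_{\bar\omega_i})\oplus(J_{\omega'_i}\otimes J_{\bar\omega'_i})\oplus1\oplus e^{\mu_i}\oplus e^{-\mu_i}\oplus e^{\bar\mu_i}\oplus e^{-\bar\mu_i}.$$
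Passing to the other side of $T_i$ exchanges the first two summands. By proposition \ref{match}, it does not change the sum of the remaining ones. Real representations which are isomorphic over $\C$ are isomorphic over $\R$. So lemma \ref{bend} applies, and the theorem follows. \qed

\subsection{A proof of theorem \ref{main}}
We first pass to a double cover. If $N$ is a Seifert piece with non-orientable base, let $\tilde N$ be its double cover with orientable base, and define $D(N)=D(\tilde N)$. For every other piece, let $\tilde N$ consist of two copies $N^0$ and $N^1$ of $N$. Each boundary torus $T$ of $N$ has two homeomorphic lifts $T^0$ and $T^1$. In the second case we label them so that $T^j\subset N^j$.

Whenever $T$ is glued to $T'$ in $M$, possibly with $T'=T$, glue $T^0$ to $T'^1$ and $T^1$ to $T'^0$ by the same map. The result is a double cover of $M$ with the same twists. In it, all Seifert pieces have orientable base, no torus is glued to itself, and no hyperbolic piece is glued to itself. Inducing from a component at most doubles the dimension of a faithful representation. So it suffices to treat a manifold $M$ with these three properties, and to embed its group in dimension $123392$.

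Choose the parameters $u$ by proposition \ref{match}. Then the restrictions of $P$ and $W$ to a glued torus do not depend, up to isomorphism, on the side from which they are taken. We write direct sums additively and tensor products multiplicatively. Put
$$j(\ell)=J_\ell P,\qquad K=WP.$$
For a given piece, the symbols $\omega,\bar\omega,\omega',\bar\omega'$ will denote families with one member for each boundary torus. The primed ones come from the neighboring pieces.

We next choose two elements $m,m'\in H^1(T)$ for each glued torus $T$, to be used on both sides. We require the following.

(i) On each hyperbolic piece, $j(\ell)+j(m)$ extends for $\ell=\omega,\bar\omega,\omega',\bar\omega'$, and $j(\ell)+j(m')$ extends for $\ell=\omega,\bar\omega,\omega',\bar\omega',m$.

(ii) On each Seifert piece, $m(z)\neq0$ and $m'(z)\neq0$ on every boundary torus.

\noindent The boundary tori of a hyperbolic piece are distinct tori of $M$. So, by proposition \ref{hypblock}, all of this holds if we choose first the $m$ and then the $m'$ in suitable non-empty Zariski open sets.

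On a Seifert piece we have $\bar\omega=\omega$. Also $\omega'(z)\neq0$, because the twist is non-zero. Thus proposition \ref{seifblock} gives the following.

(iii) On each Seifert piece, $j(\ell)+K$ extends for $\ell=\omega,\bar\omega,\omega',\bar\omega',m,m'$.

\noindent Define
$$Y=j(m)+j(m')+4K,\qquad A(\ell)=2j(\ell)+Y.$$
We claim that $Y$ and $A(\ell)$, for $\ell=\omega,\bar\omega,\omega',\bar\omega'$, extend over every piece. The family $K$ always extends. For a hyperbolic piece, the claim follows from (i) and
$$A(\ell)=(j(\ell)+j(m))+(j(\ell)+j(m'))+4K.$$
For a Seifert piece, it follows from (iii) and
\begin{align*}
Y&=(j(m)+K)+(j(m')+K)+2K,\\
A(\ell)&=2(j(\ell)+K)+(j(m)+K)+(j(m')+K).
\end{align*}

Fix such extensions over each piece $N$, and put
$$V_N=4F_NP^2+(A(\omega)+A(\bar\omega))Y+A(\omega')A(\bar\omega').$$
By \eqref{F}, the restriction of $V_N$ to a boundary torus is
$$4j(\omega)j(\bar\omega)+4j(\omega')j(\bar\omega')+2\big(j(\omega)+j(\bar\omega)+j(\omega')+j(\bar\omega')\big)Y+3Y^2.$$
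This is symmetric in the two sides of the torus.

Since $P$ preserves a non-degenerate quadratic form, $P^2$ has a trivial direct summand. So $F_N$ is a direct summand of $V_N$. If $N$ is hyperbolic, $F_N$ is faithful. If $N$ is Seifert fibered, the kernel of $F_N$ is $\langle z\rangle$, and by (ii) the element $z$ acts on $Y^2$ with infinite order. In both cases $V_N$ is faithful, so lemma \ref{bend} applies.

Finally, $\dim Y=192$ and $\dim A(\ell)=208$. Hence
$$\dim V_N=256+2\cdot208\cdot192+208^2=123392,$$
and we may take $n=246784$. \qed

\subsection{A proof of corollary \ref{res}}
The image of $\pi_1(M)$ lies in $GL(n,\Lambda)$ for a finitely generated subring $\Lambda$ of $\C$. The maximal ideals of $\Lambda$ have zero intersection and finite residue fields. So $\gamma$ survives in $GL(n,R)$ for one of these fields $R$. The map $g\mapsto\operatorname{diag}(g,\det g^{-1},1)$ embeds $GL(n,R)$ in $PSL(n+2,R)$. \qed

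\section{Examples}

\begin{example}
Let $N$ and $N'$ be one-cusped hyperbolic manifolds, glued by a matrix $\phi\in GL(2,\Z)$. By \eqref{plucker}, $\Delta^2+\Delta^{*2}$ is a positive definite quadratic form in the entries of $\phi$, and $|\Delta^2-\Delta^{*2}|=4$. So only finitely many $\phi$ have twist less than $\max(D(N),D(N'))$. For all other $\phi$, the group of $N\cup_\phi N'$ embeds in $GL(13,\R)$. If $N$ and $N'$ are knot exteriors, infinitely many of these gluings are integral homology spheres.
\end{example}

\begin{example}
Let $N$ be the exterior of the Borromean rings. Take any finite connected trivalent graph, place a copy of $N$ at each vertex, and glue along the edges by maps of twist at least $D(N)$. The resulting group embeds in $GL(13,\R)$. Neither the threshold nor the dimension depends on the graph.
\end{example}

\begin{example}\label{two}
Glue the trefoil exterior to a one-cusped hyperbolic manifold. Theorem \ref{main} applies to the resulting manifold $M$ for all but finitely many choices of the slope to which the fiber is attached. On the other hand, the groups $PGL(2,R)$, with $R$ a finite commutative ring, do not detect all elements of $G=\pi_1(M)$.

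Indeed, if they did, then $G$ would embed in $PGL(2,\Lambda)$ for a finitely generated commutative ring $\Lambda$ \cite[\S2]{FGT}. Let $G_1,\dots,G_r$ be the kernels of reduction modulo the minimal primes of $\Lambda$. Their intersection is nilpotent. The group $G$ is torsion free and acylindrically hyperbolic \cite{MO}. So each non-trivial normal subgroup of $G$ is acylindrically hyperbolic, and hence is neither nilpotent nor a direct product of two infinite groups \cite{Os}. It follows that some $G_j$ is trivial, and $G$ embeds in $PGL(2,k)$ for a field $k$. There, an element of infinite order has abelian centralizer. But the centralizer of the fiber contains the trefoil group, a contradiction.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, {\it The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, {\it 3-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

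\bibitem{BDL} S. Ballas, J. Danciger and G.-S. Lee, {\it Convex projective structures on nonhyperbolic three-manifolds}, Geom. Topol. 22 (2018), 1593--1646.

\bibitem{Bu} J. O. Button, {\it A 3-manifold group which is not four dimensional linear}, J. Pure Appl. Algebra 218 (2014), 1604--1619.

\bibitem{DT} S. Douba and K. Tsouvalas, {\it Matrix entries, unipotents, and linearity of amalgams}, arXiv:2603.23969.

\bibitem{FGT} S. Friedl, M. Gill and S. Tillmann, {\it Linear representations of 3-manifold groups over rings}, arXiv:1703.06609.

\bibitem{Ge} H. Ge, {\it Geometric ideal triangulations of hyperbolic 3-manifolds}, arXiv:2609.27635.

\bibitem{Gi} M. S. Gill, {\it Erratum to ``Linear representations of 3-manifold groups over rings''}, arXiv:2611.00142.

\bibitem{Ki} R. Kirby (ed.), {\it Problems in low-dimensional topology}, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--473.

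\bibitem{Li} Y. Liu, {\it Virtual cubulation of nonpositively curved graph manifolds}, J. Topol. 6 (2013), 793--822.

\bibitem{Lu} F. Luo, {\it Solving Thurston equation in a commutative ring}, arXiv:1201.2228.

\bibitem{MO} A. Minasyan and D. Osin, {\it Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015), 1055--1105.

\bibitem{NZ} W. Neumann and D. Zagier, {\it Volumes of hyperbolic three-manifolds}, Topology 24 (1985), 307--332.

\bibitem{Os} D. Osin, {\it Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{PW} P. Przytycki and D. T. Wise, {\it Mixed 3-manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018), 319--347.

\bibitem{Se} J.-P. Serre, {\it Trees}, Springer, 1980.

\bibitem{Sh} P. B. Shalen, {\it Linear representations of certain amalgamated products}, J. Pure Appl. Algebra 15 (1979), 187--197.

\bibitem{Th} W. Thurston, {\it The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

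\bibitem{Wi} D. T. Wise, {\it Linearity of graph-manifold groups}, arXiv:2610.13801.

\bibitem{WY} X. Wu and S. Ye, {\it 3-manifold groups are linear}, arXiv:2610.17608.

\end{thebibliography}

\end{document}
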